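\documentclass{amsart}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\E{\mathbb{E}}
\newcommand\I{\mathcal{I}^{(n)}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sa}{sa}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\NC}{NC}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\begin{document}

\title{Separating the two free entropies by a Gaussian width estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

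\begin{abstract}
OpenAI and then Jekel exhibited tuples whose free entropies satisfy $-\infty<\chi<\chi^*$. We give a short proof for Jekel's example, including his separation of free Fisher information from the limiting classical Fisher information. The main step bounds the classical Fisher information from below in terms of the Gaussian width of a set of microstates, which is then estimated by the Sudakov--Fernique inequality. The proof applies to a wider range of parameters, and lowers the required number of variables from about $5\times10^{15}$ to about $10^6$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical motivation}

Voiculescu proposed two notions of entropy for a tuple of noncommuting self-adjoint operators. The microstates entropy $\chi$ \cite{V2} is a normalized logarithmic volume of the matrix tuples with approximately the right moments. The non-microstates entropy $\chi^*$ \cite{V5} is an integral of the free Fisher information $\Phi^*$ along the free heat flow. Biane, Capitaine and Guionnet \cite{BCG} proved $\chi\le\chi^*$, and Jekel and Pi \cite{JP} later derived this from an inequality between classical and free Fisher information. Equality holds for free Gibbs laws with suitable convex potentials \cite{Dab,Jconvex}. The failure of Connes embedding \cite{JNVWY} yields tuples with $\chi=-\infty<\chi^*$, but says nothing about the case $\chi>-\infty$.

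That case was settled by OpenAI \cite{OpenAI}. Its example is a small semicircular perturbation of a tuple made of $2^{64}$ free semicircular operators and one discrete operator that commutes with all of them. Jekel \cite{Jekel} took the commuting operator to be semicircular as well, and showed explicitly that the Fisher informations separate. The purpose of this note is to prove both of his main theorems by a shorter route.

\subsection{Main results}

\begin{assumption}\label{ass:X}
Let $d=m+1$ and $X=(X_1,\dots,X_d)$, where $(X_1,\dots,X_m)$ is a standard free semicircular family and $X_d$ is a standard semicircular operator tensor independent from it. With $S$ a standard semicircular $d$-tuple free from $X$, put
\[
X(t)=e^{-t/2}X+(1-e^{-t})^{1/2}S.
\]
\end{assumption}

\begin{theorem}\label{thm:entropy}
Under Assumption \ref{ass:X}, if $m\ge10^6$ and $0<t_0\le d^{-2}$, then
\[
-\infty<\chi(X(t_0))<\chi^*(X(t_0)).
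\]
\end{theorem}

The second theorem concerns matrix approximations. A \emph{matrix model} for a self-adjoint $d$-tuple $Y$ will mean a sequence of random self-adjoint $n\times n$ matrix tuples $Y^{(n)}$, with $n$ running through some infinite set, such that each coordinate has operator norm at most $3$ and $\tr_nf(Y^{(n)})\to\tau(f(Y))$ in probability for every noncommutative polynomial $f$. We then write
\begin{equation}\label{eq:flow}
Y(t)=aY+bZ,\qquad Y^{(n)}(t)=aY^{(n)}+bZ^{(n)},\qquad a=e^{-t/2},\quad b=(1-e^{-t})^{1/2},
\end{equation}
where $Z$ is a standard semicircular $d$-tuple free from $Y$ and $Z^{(n)}$ is a GUE $d$-tuple independent of $Y^{(n)}$. The normalized classical Fisher information is denoted by $\I$.

\begin{theorem}\label{thm:Fisher}
Let $m$ and $t_0$ be as in Theorem \ref{thm:entropy}, and let $Y^{(n)}$ be any matrix model for $Y=X(t_0)$. If
\begin{equation}\label{eq:window}
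3\sqrt m+9\le e^t-1\le d/300,
\end{equation}
then
\[
\Phi^*(Y(t))\le d+1\qquad\text{and}\qquad\liminf_{n\to\infty}\I(Y^{(n)}(t))\ge d+17.
\]
\end{theorem}

\begin{remark}
These statements contain \cite[Theorems 1.4 and 1.7]{Jekel}. There it is assumed that $\frac14d^{1/8}\ge17+\sqrt{2+\log d}$ and $t_0\le d^{-3}$, and, for the Fisher information, that
\[
8(1+\sqrt m)\le e^t\le8(1+\sqrt m)d^{1/4}.
\]
The first condition forces $d^{1/4}>72^2>4800$. Hence $m\ge10^6$ and $3\sqrt m+9\le e^t-1\le16d^{3/4}\le d/300$.
\end{remark}

\subsection{Proof techniques}

As in \cite{OpenAI,Jekel}, we add noise and compare two bounds. The free Fisher information is close to its minimum $d$ once $e^t\gg\sqrt m$, whereas a matrix model still feels the commutation relation as long as $e^t\ll m$.

The main simplification is in the second bound. Both earlier proofs extract a block decomposition from spectral projections of the last matrix, and combine a net in the unitary group with Gaussian concentration. OpenAI then applies the data processing inequality. Jekel passes through a Lipschitz test function, the Wasserstein distance, and the Talagrand and log-Sobolev inequalities. We need none of these steps. The classical formula for the score of a Gaussian convolution gives the identity
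\[
\I(Y^{(n)}(t))=\frac d{b^2}-\frac a{b^3}\,\E\ip[\big]{\E[Y^{(n)}\mid Y^{(n)}(t)],Z^{(n)}}.
\]
A conditional expectation stays in the convex hull of the support, so the last expectation is at most the Gaussian width of the support of $Y^{(n)}$. Up to a negligible event, approximate commutation confines $Y^{(n)}$ to the unitary orbit of one thin ellipsoid, and the Sudakov--Fernique inequality shows that the width is $O(\sqrt d)$. Controlling estimators by Gaussian width is a familiar idea in high-dimensional statistics, and the comparison process we use is of the kind used for Chevet's inequality; see \cite{Vershynin} for both.

For the first bound we use OpenAI's inequality between $\Phi^*$ and free cumulants \cite[Proposition 3.2]{OpenAI}, which can be viewed as a free analog of the low-degree estimation bound of Schramm and Wein \cite{SW}. We reprove it by testing against creation operators, which makes Wick polynomials and higher-order conjugate variables unnecessary. As in \cite{Jekel}, the cumulants of $X$ count connected pairings (see \cite{Lehner,SpWys}). We use this to dominate them by the moments, whose squares are summed by a single operator norm estimate.

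The passage from Fisher information to entropy is the argument of Jekel and Pi \cite{JP}, and the finiteness of $\chi$ is proved as in \cite[\S4]{OpenAI}. Both proofs are included.

\subsection{Organization}

\begin{itemize}
\item \S\ref{sec:prelim} states the standard facts we use and reduces the entropy gap to a Fisher information gap.
\item \S\ref{sec:free} bounds the free Fisher information from above.
\item \S\ref{sec:width} bounds the classical Fisher information from below.
\item \S\ref{sec:conclusion} deduces the two theorems.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Free probability and random matrices}

For $d$-tuples in a tracial von Neumann algebra $(M,\tau)$, set $\ip{x,y}=\sum_i\tau(x_i^*y_i)$, $\norm x_2^2=\ip{x,x}$ and $\norm x_\infty=\max_i\norm{x_i}$. Conjugations and commutators act on tuples coordinatewise. On $\mathbb M_n$ we use the normalized trace $\tr_n$, and Lebesgue measure on $(\mathbb M_n)_{\sa}^d$ is the one determined by this inner product. A \emph{GUE tuple} $Z^{(n)}$ is the centered Gaussian vector in $(\mathbb M_n)^d_{\sa}$ with
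\[
\E\ip{x,Z^{(n)}}^2=n^{-2}\norm x_2^2.
\]
Each matrix entry has variance $1/n$, so $\E\norm{Z^{(n)}}_2^2=d$. Moreover $\norm{Z^{(n)}}_\infty\to2$ in probability \cite[\S2.1.6]{AGZ}.

We use Voiculescu's asymptotic freeness theorem in the following form: if $Y^{(n)}$ is a matrix model for $Y$, then $\tr_nf(Y^{(n)},Z^{(n)})\to\tau(f(Y,Z))$ in probability and in expectation for every polynomial $f$. (See \cite[Theorem 5.4.5]{AGZ} for deterministic $Y^{(n)}$, and condition on $Y^{(n)}$ in general.)

\subsection{Non-crossing partitions and cumulants}

We refer to \cite{NS} for this subsection. In a noncommutative probability space $(A,\varphi)$, not necessarily tracial, the free cumulants $K_k$ are the multilinear maps uniquely determined by
\[
\varphi(y_1\cdots y_k)=\sum_{\pi\in\NC(k)}\ \prod_{B\in\pi}K_{|B|}(y_j:j\in B),
\]
where $\NC(k)$ is the set of non-crossing partitions. Mixed cumulants of free subalgebras vanish. For a $d$-tuple $X$ and a word $w=w_1\cdots w_k$ in the letters $1,\dots,d$, we write $|w|=k$,
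\[
X_w=X_{w_1}\cdots X_{w_k},\qquad K_X(w)=K_k(X_{w_1},\dots,X_{w_k}).
\]

Let $\ell_1,\dots,\ell_d$ be the creation operators on the full Fock space over $\mathbb C^d$, with the vacuum state. They satisfy $\ell_i^*\ell_j=\delta_{ij}$ and $\sum_i\ell_i\ell_i^*\le1$, and their only nonzero $*$-cumulants are $K_2(\ell_i^*,\ell_i)=1$. The operators $\ell_i+\ell_i^*$ form a standard semicircular family.

\subsection{Classical entropy, Fisher information, and Gaussian width}

For a random element of $(\mathbb M_n)_{\sa}^d$ with density $\rho$, the normalized entropy and Fisher information are
\[
h^{(n)}=-\frac1{n^2}\int\rho\log\rho+d\log n,\qquad\I=\frac1{n^4}\int\norm{\nabla\log\rho}_2^2\,\rho.
\]
Let $Y^{(n)}$ be bounded. Differentiating the Gaussian kernel shows that $-\nabla\log\rho$, for the density $\rho$ of $Y^{(n)}(t)$ and evaluated at $Y^{(n)}(t)$, equals $n^2b^{-1}\E[Z^{(n)}\mid Y^{(n)}(t)]$. Therefore
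\begin{equation}\label{eq:score}
\I(Y^{(n)}(t))=b^{-2}\,\E\norm[\big]{\E[Z^{(n)}\mid Y^{(n)}(t)]}_2^2.
\end{equation}
If $Y^{(n)}$ also has a density, the integrated de Bruijn identity (see \cite[\S3.1]{JP}), written in the time variable of \eqref{eq:flow}, states that
\begin{equation}\label{eq:deBruijn}
h^{(n)}(Y^{(n)})=\frac d2\log(2\pi e)+\frac12\int_0^\infty\big[d-\I(Y^{(n)}(t))\big]\,dt.
\end{equation}

The \emph{Gaussian width} of a compact set $\Gamma\subseteq(\mathbb M_n)^d_{\sa}$ is
\[
\omega(\Gamma)=\E\max_{x\in\Gamma}\ip{x,Z^{(n)}}.
\]

\begin{theorem}[Sudakov--Fernique; see {\cite[Theorem 7.2.11]{Vershynin}}]\label{thm:SF}
Let $F$ and $F'$ be continuous centered Gaussian processes on a compact metric space. If $\E(F_p-F_q)^2\le\E(F'_p-F'_q)^2$ for all $p,q$, then $\E\max F\le\E\max F'$.
\end{theorem}

\subsection{Free entropy}

Let $Y$ be a self-adjoint $d$-tuple. Denote by $\Gamma_R(Y;n,k,\varepsilon)$ the set of $x\in(\mathbb M_n)_{\sa}^d$ with $\norm x_\infty\le R$ and $|\tr_n(x_w)-\tau(Y_w)|<\varepsilon$ for all $|w|\le k$. Then
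\[
\chi(Y)=\sup_R\ \inf_{k,\varepsilon}\ \limsup_{n\to\infty}\Big[\frac1{n^2}\log\vol\Gamma_R(Y;n,k,\varepsilon)+d\log n\Big].
\]
One has $\chi(Y)<\infty$, and every $R>\norm Y_\infty$ attains the supremum \cite[\S2]{V2}.

For a monomial $f$, the free difference quotient is $\partial_if=\sum_{f=f_0x_if_1}f_0\otimes f_1$. The \emph{conjugate variables} $\xi_i\in L^2(\mathrm W^*(Y))$ are defined by $\ip{\xi_i,f(Y)}=\tau\otimes\tau(\partial_if(Y))$ for all polynomials $f$, and $\Phi^*(Y)=\norm\xi_2^2$. For $t>0$, the tuple $Y(t)$ has conjugate variables
\begin{equation}\label{eq:freescore}
\xi_i=b^{-1}E_{\mathrm W^*(Y(t))}[Z_i];
\end{equation}
see \cite[\S3]{V5}. Substituting $s=e^t-1$ in Voiculescu's definition
\[
\chi^*(Y)=\frac d2\log(2\pi e)+\frac12\int_0^\infty\Big[\frac d{1+s}-\Phi^*(Y+\sqrt sZ)\Big]\,ds,
\]
in which the positive part of the integrand is integrable, we obtain
\begin{equation}\label{eq:chistar}
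\chi^*(Y)=\frac d2\log(2\pi e)+\frac12\int_0^\infty\big[d-\Phi^*(Y(t))\big]\,dt.
\end{equation}

The next statement records what the proof of $\chi\le\chi^*$ in \cite{JP} gives.

\begin{proposition}\label{prop:transfer}
If $\norm Y_\infty<3$ and $\chi(Y)>-\infty$, then $Y$ has a matrix model for which
\[
\Delta(t):=\liminf_{n\to\infty}\I(Y^{(n)}(t))-\Phi^*(Y(t))
\]
is nonnegative for all $t>0$ and $\chi(Y)+\frac12\int_0^\infty\Delta(t)\,dt\le\chi^*(Y)$.
\end{proposition}

\begin{proof}
Choose $n_1<n_2<\cdots$ such that, for $n=n_j$, the uniform distribution $Y^{(n)}$ on $\Gamma_3(Y;n,j,1/j)$ has $h^{(n)}(Y^{(n)})\ge\chi(Y)-1/j$. This is a matrix model. For any $d$-tuple $f$ of polynomials, \eqref{eq:score} and completing the square give
\[
\I(Y^{(n)}(t))\ge\E\Big[2b^{-1}\re\ip{Z^{(n)},f(Y^{(n)}(t))}-\norm{f(Y^{(n)}(t))}_2^2\Big].
\]
By asymptotic freeness and \eqref{eq:freescore}, the right side tends to $2\re\ip{\xi,f(Y(t))}-\norm{f(Y(t))}_2^2$. The supremum of this over $f$ is $\Phi^*(Y(t))$, so $\Delta(t)\ge0$.

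The choice $f(x)=x$ shows that $d-\I(Y^{(n)}(t))\le8de^{-t}$ for every $n$. Fatou's lemma therefore applies to \eqref{eq:deBruijn} and yields
\[
\chi(Y)\le\frac d2\log(2\pi e)+\frac12\int_0^\infty\big[d-\Phi^*(Y(t))-\Delta(t)\big]\,dt.
\]
Now compare with \eqref{eq:chistar}.
\end{proof}

\section{Upper bound on free Fisher information}\label{sec:free}

\subsection{General upper bound}

\begin{proposition}[cf.\ {\cite[Proposition 3.2]{OpenAI}}]\label{prop:cumulant}
Let $X$ be a self-adjoint $d$-tuple with $\tau(X_i)=0$ and $\tau(X_iX_j)=\delta_{ij}$, and let $S$ be a standard semicircular $d$-tuple free from $X$. If $a,b>0$, $a^2+b^2=1$ and $V=aX+bS$, then
\[
\Phi^*(V)\le d+\sum_{|w|\ge3}(a/b)^{2|w|}\,|K_X(w)|^2.
\]
\end{proposition}

\begin{proof}
For a monomial $f$ and a word $w$ of length $k$, put
\[
c_w(f)=\sum_{f=f_0x_{w_1}f_1\cdots x_{w_k}f_k}\tau(f_0(V))\cdots\tau(f_k(V)),
\]
and extend linearly in $f$. In particular $c_i(f)=\ip{\xi_i,f(V)}$, where $\xi$ is the conjugate tuple of $V$. We apply the moment-cumulant formula twice.

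First expand $\tau(V_if(V))$, and sort the partitions by the block containing the first position. The gaps left by that block are partitioned independently, so $\tau(V_if(V))=\sum_wK_V(iw)c_w(f)$. Here $K_V(i)=0$, $K_V(ij)=\delta_{ij}$, and $K_V(v)=a^{|v|}K_X(v)$ for $|v|\ge3$. Thus
\begin{equation}\label{eq:defect}
\ip{V_i-\xi_i,f(V)}=\sum_{|w|\ge2}a^{|w|+1}K_X(iw)\,c_w(f).
\end{equation}

Next realize $S_j=\ell_j+\ell_j^*$, with the creation operators free from $X$ with respect to the free product state $\varphi$, and expand
\[
\varphi(\ell_w^*f(V))=\varphi(\ell_{w_k}^*\cdots\ell_{w_1}^*f(V)).
\]
The only nonzero cumulants that can involve one of the first $k$ factors are $K_2(\ell_j^*,V_j)=b$. These factors are therefore paired, in nested order, with letters $x_{w_1},\dots,x_{w_k}$ of $f$, and the gaps are again partitioned independently. Hence $\varphi(\ell_w^*f(V))=b^{|w|}c_w(f)$. Since $\varphi(\ell_v^*\ell_w)=\delta_{vw}$, Bessel's inequality gives
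\begin{equation}\label{eq:Bessel}
\sum_wb^{2|w|}|c_w(f)|^2\le\norm{f(V)}_2^2.
\end{equation}

By \eqref{eq:defect}, \eqref{eq:Bessel}, Cauchy--Schwarz and the density of polynomials,
\[
\norm{V_i-\xi_i}_2^2\le b^2\sum_{|w|\ge2}(a/b)^{2|w|+2}|K_X(iw)|^2.
\]
Sum over $i$, and note that $\norm{V-\xi}_2^2=\Phi^*(V)-d$ because $\ip{\xi_i,V_i}=\norm{V_i}_2^2=1$.
\end{proof}

\subsection{Upper bound for the example}

From now on Assumption \ref{ass:X} is in force.

\begin{lemma}\label{lem:cumulants}
For every $k\ge1$, we have $\sum_{|w|=k}|K_X(w)|^2\le(2\sqrt m+6)^k$.
\end{lemma}

\begin{proof}
Call a pairing of the positions of $w$ \emph{admissible} if it joins equal letters and, whenever two pairs cross, exactly one of them carries the letter $d$. By tensor independence and the moment formula for semicircular families, $\tau(X_w)$ is the number of admissible pairings.

Crossings divide the pairs of any pairing into connected components. This identifies a pairing with a non-crossing partition together with a connected pairing of each block (cf.\ \cite{Lehner}), and admissibility can be checked block by block. So the numbers of connected admissible pairings satisfy the moment-cumulant formula, and by uniqueness they are the cumulants $K_X(w)$. In particular $0\le K_X(w)\le\tau(X_w)$, whence
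\[
\sum_{|w|=k}|K_X(w)|^2\le\sum_{|w|=k}\tau(X_w)^2=\tau\otimes\tau(T^k)\le\norm T^k,\qquad T=\sum_{i=1}^dX_i\otimes X_i.
\]
The term $i=d$ has norm $4$. For the other terms, use the model $X_i=\ell_i+\ell_i^*$ and the identity $\norm{\sum_i\ell_i\otimes y_i}^2=\norm{\sum_iy_i^*y_i}$ to get
\[
\norm[\Big]{\sum_{i\le m}X_i\otimes X_i}\le2\norm[\Big]{\sum_{i\le m}\ell_i\otimes\ell_i}+2\norm[\Big]{\sum_{i\le m}\ell_i\otimes\ell_i^*}\le2\sqrt m+2.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:free}
If $e^t-1\ge3\sqrt m+9$, then $\Phi^*(X(t))\le d+1$.
\end{corollary}

\begin{proof}
Here $(a/b)^2=(e^t-1)^{-1}$, so $\Phi^*(X(t))-d\le\sum_{k\ge3}(2/3)^k=8/9$.
\end{proof}

\section{Lower bound on classical Fisher information}\label{sec:width}

\subsection{General lower bound}

\begin{lemma}\label{lem:width}
Let $Y^{(n)}$ be a matrix model, and let $\Gamma^{(n)}\subseteq(\mathbb M_n)_{\sa}^d$ be compact sets containing $0$ with $\mathbb P(Y^{(n)}\in\Gamma^{(n)})\to1$. Then for $t>0$, and $a,b$ as in \eqref{eq:flow},
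\[
\liminf_{n\to\infty}\I(Y^{(n)}(t))\ge\frac1{b^2}\Big(d-\frac ab\limsup_{n\to\infty}\omega(\Gamma^{(n)})\Big).
\]
\end{lemma}

\begin{proof}
Write $G=Y^{(n)}(t)$. Then $b\,\E[Z^{(n)}\mid G]=G-a\,\E[Y^{(n)}\mid G]$ and $\E\ip{G,Z^{(n)}}=bd$. By \eqref{eq:score},
\[
\I(G)=\frac1{b^2}\,\E\ip[\big]{\E[Z^{(n)}\mid G],Z^{(n)}}=\frac1{b^2}\Big(d-\frac ab\,\E\ip[\big]{\E[Y^{(n)}\mid G],Z^{(n)}}\Big).
\]
Let $A$ be the event $\{Y^{(n)}\in\Gamma^{(n)}\}$, and split $Y^{(n)}=1_AY^{(n)}+1_{A^c}Y^{(n)}$. The vector $\E[1_AY^{(n)}\mid G]$ lies in the convex hull of $\Gamma^{(n)}$, so it contributes at most $\omega(\Gamma^{(n)})$ to the last expectation. By Cauchy--Schwarz, the other part contributes at most $3d\,\mathbb P(A^c)^{1/2}$, which tends to $0$.
\end{proof}

The width of a set of bounded tuples can be as large as a multiple of $d$. Passing to a unitary orbit costs only a constant factor and an additive term of order $\sqrt d$.

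\begin{lemma}\label{lem:orbit}
Let $B\subseteq\{y\in(\mathbb M_n)_{\sa}^d:\norm y_\infty\le3\}$ be compact and nonempty, and let $\Gamma=\{uyu^*:u\in\mathbb U_n,\ y\in B\}$. Then $\omega(\Gamma)\le\sqrt2\,\omega(B)+12\sqrt d$.
\end{lemma}

\begin{proof}
For unitaries $u,v$ and $y,z\in B$, we have $\norm{uyu^*-vzv^*}_2\le\norm{y-z}_2+6\sqrt d\,\norm{u-v}_2$, so
\begin{equation}\label{eq:increment}
\norm{uyu^*-vzv^*}_2^2\le2\norm{y-z}_2^2+72d\,\norm{u-v}_2^2.
\end{equation}
Let $C=C_1+iC_2$, where $C_1,C_2$ are GUE matrices independent of each other and of $Z^{(n)}$. For every $x\in\mathbb M_n$, the variable $\re\tr_n(x^*C)$ has variance $n^{-2}\norm x_2^2$. Thus \eqref{eq:increment} is the hypothesis of Theorem \ref{thm:SF} for
\[
F_{u,y}=\ip{uyu^*,Z^{(n)}},\qquad F'_{u,y}=\sqrt2\,\ip{y,Z^{(n)}}+6\sqrt{2d}\,\re\tr_n(u^*C).
\]
It remains to note that $\E\max_u\re\tr_n(u^*C)\le\E\norm C_2\le\sqrt2$.
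\end{proof}

\subsection{Lower bound for the example}

\begin{proposition}\label{prop:ellipsoid}
Let $t_0>0$ and let $Y^{(n)}$ be a matrix model for $Y=X(t_0)$. There are compact sets $\Gamma^{(n)}$ containing $0$ such that $\mathbb P(Y^{(n)}\in\Gamma^{(n)})\to1$ and
\[
\limsup_{n\to\infty}\omega(\Gamma^{(n)})\le3d\,t_0^{1/4}+12\sqrt d.
\]
\end{proposition}

\begin{proof}
Let $\sigma$ be the standard semicircle law, and let $D=D^{(n)}$ be the diagonal matrix whose $j$th entry $\lambda_j$ is the $j/n$-quantile of $\sigma$. Define
\[
Q(y)=\norm y_2^2+\frac{\norm{[D,y]}_2^2}{4t_0}=\frac1n\sum_{i,j,k}q_{jk}|(y_i)_{jk}|^2,\qquad q_{jk}=1+\frac{(\lambda_j-\lambda_k)^2}{4t_0}.
\]
Let $B^{(n)}=\{y:Q(y)\le2d,\ \norm y_\infty\le3\}$, and let $\Gamma^{(n)}$ be its unitary orbit.

We first show that $Y^{(n)}\in\Gamma^{(n)}$ with probability tending to $1$. For $i\le m$, the pairing count in Lemma \ref{lem:cumulants} gives $K_X(iidd)=0$ and $K_X(idid)=1$. Hence $\tau(Y_i^2Y_d^2)=1$ and $\tau(Y_iY_dY_iY_d)=e^{-2t_0}$, so that
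\[
\norm{[Y_d,Y]}_2^2=2m(1-e^{-2t_0})\le4mt_0.
\]
Conjugate $Y^{(n)}$ to a tuple $y$ whose last coordinate $y_d$ is diagonal with nondecreasing entries. These entries lie in $[-3,3]$ and their empirical distribution converges in probability to $\sigma$, the law of $Y_d$. Therefore $\norm{y_d-D}_2\to0$ in probability. Also $\norm y_2^2\to d$ and $\norm{[y_d,y]}_2\to\norm{[Y_d,Y]}_2$ in probability. It follows that $Q(y)$ converges in probability to a constant that is at most $d+m<2d$, as required.

Next we estimate the width. By Cauchy--Schwarz and Jensen's inequality,
\[
\omega(B^{(n)})^2\le2d\cdot\E\,\frac1n\sum_{i,j,k}q_{jk}^{-1}|(Z_i^{(n)})_{jk}|^2=\frac{2d^2}{n^2}\sum_{j,k}q_{jk}^{-1}.
\]
Since the density of $\sigma$ is at most $1/\pi$,
\[
\lim_{n\to\infty}\frac1{n^2}\sum_{j,k}q_{jk}^{-1}=\iint\frac{d\sigma(r)\,d\sigma(r')}{1+(r-r')^2/(4t_0)}\le\frac1\pi\int_{\mathbb R}\frac{dr}{1+r^2/(4t_0)}=2\sqrt{t_0}.
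\]
Thus $\limsup_n\omega(B^{(n)})\le2d\,t_0^{1/4}$, and Lemma \ref{lem:orbit} finishes the proof.
\end{proof}

\section{Conclusion of the main proofs}\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:Fisher}]
The tuple $Y(t)$ has the same law as $X(t_0+t)$, so $\Phi^*(Y(t))\le d+1$ by Corollary \ref{cor:free}.

Put $s=e^t-1$ and $\theta=\sqrt{d/s}$. Then $a/b=s^{-1/2}$ and $b^{-2}=1+1/s$, and \eqref{eq:window} gives $s\ge15$ and $\theta\ge\sqrt{300}>17$. Because $t_0\le d^{-2}$, the bound in Proposition \ref{prop:ellipsoid} is at most $15\sqrt d$. Lemma \ref{lem:width} now yields
\begin{equation}\label{eq:final}
\liminf_{n\to\infty}\I(Y^{(n)}(t))\ge\Big(1+\frac1s\Big)(d-15\theta)\ge d+\theta(\theta-16)\ge d+17.
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
Let $Y=X(t_0)$ and $\beta=1-e^{-t_0}$. Choose deterministic $r\times r$ matrix tuples $(A_1^{(r)},\dots,A_m^{(r)})$ of norm at most $3$ that converge in moments to a standard semicircular family; typical GUE samples will do. With $D^{(r)}$ the quantile matrix above and $n=r^2$,
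\[
x^{(n)}=(A_1^{(r)}\otimes1,\dots,A_m^{(r)}\otimes1,\ 1\otimes D^{(r)})
\]
is a matrix model for $X$. By asymptotic freeness, $e^{-t_0/2}x^{(n)}+\sqrt\beta\,Z^{(n)}$ belongs to any given $\Gamma_6(Y;n,k,\varepsilon)$ with probability at least $1/2$ for large $r$. Its density is at most $(2\pi\beta/n^2)^{-dn^2/2}$, so that set has volume at least $\frac12(2\pi\beta/n^2)^{dn^2/2}$. Hence $\chi(Y)\ge\frac d2\log(2\pi\beta)>-\infty$.

Each $Y_i$ is standard semicircular, so $\norm Y_\infty=2$ and Proposition \ref{prop:transfer} applies. For the matrix model it provides, Theorem \ref{thm:Fisher} gives $\Delta(t)\ge16$ on the interval \eqref{eq:window}. This interval has positive length when $m\ge10^6$. Therefore $\chi(Y)<\chi^*(Y)$.
\end{proof}

\begin{remark}
By \eqref{eq:final}, we in fact have $\Delta(t)\ge\theta^2-16\theta-1$ on the interval \eqref{eq:window}. Integrating with $dt=ds/(1+s)$ gives
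\[
\chi^*(X(t_0))-\chi(X(t_0))\ge\tfrac16\sqrt m-O(m^{1/4})\qquad\text{as }m\to\infty,
\]
uniformly in $0<t_0\le d^{-2}$.
\end{remark}

\end{document}
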